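\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}

\title[A direct proof of the even-carry formula]{A direct proof of the even-carry formula\\ for the cohomology of the incidence correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Dorney expressed the cohomology characters of line bundles on the incidence correspondence in $\PP^2\times\PP^2$, in characteristic $p$, in terms of \emph{even-carry polynomials}. His proof solves a recurrence of Liu--Gao--Raicu. We prove the formula for all $p$ directly from the map that defines the cohomology, with no recurrence and no induction. Each weight space consists of solutions of $f_1+f_2+f_3=0$ in one-variable polynomials. Removing the common factor of a solution accounts for the Schur function in the formula, extracting $p$th roots accounts for the Frobenius twist, and what remains is counted by an even-carry polynomial.
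\end{abstract}

\maketitle

\section{Introduction}

Over a field $\Bbbk$ of characteristic $p>0$, a line bundle on a flag variety can have more cohomology than the Borel--Weil--Bott theorem predicts. The first place where this happens is the flag variety of $\SL_3$, which is the \emph{incidence correspondence} $X\subset\PP^2\times\PP^2$ defined by $z_1w_1+z_2w_2+z_3w_3=0$. As in \cite{GR,OD}, the groups of interest are
\[
  K(d,e)=H^1\big(X,\OO_X(e,-d-2)\big),\qquad d\ge e>0.
\]
They are representations of $\SL_3$, and we write $\kappa(d,e)$ for their characters in the ring
\[
  A=\big(\ZZ[x_1,x_2,x_3]/(x_1x_2x_3-1)\big)^{S_3}.
\]

O'Dorney \cite[Theorem 3.7]{OD} found a closed formula for $\kappa(d,e)$, in which Schur functions are multiplied by Frobenius twists of his \emph{even-carry polynomials}. His proof takes as input a three-term recurrence for $\kappa(d,e)$, due to Liu \cite{Liu} and Gao--Raicu \cite{GR}. It then derives a recurrence for the even-carry polynomials and matches the two by induction.

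Here we prove the same formula (Theorem \ref{thm:main}) without either recurrence. The outside facts we use are the cohomology of projective space and the definition of Schur functions by Gelfand--Tsetlin patterns. A weight space of $K(d,e)$ is a space of triples of polynomials with sum zero and with prescribed zeros at three points. We show that all these triples have the form $hg^q$, where $q$ is a power of $p$ and $g$ is a fixed triple attaining equality in a Wronskian bound. The number of independent choices of $h$ is a coefficient of a Schur function (Proposition \ref{prop:dim}). The uniqueness of $q$ then shows that the possible $g$ are indexed by even-carry triples (Proposition \ref{prop:carry}). The sources of these ideas are discussed in Section \ref{sec:known}.

\section{Characters and weight spaces}

Cohomology commutes with field extension, so we take $\Bbbk$ algebraically closed. The letter $q$ always denotes a power of $p$, possibly $1$. We put $\NN=\{0,1,2,\ldots\}$ and $y_+=\max(y,0)$. For $a\in\ZZ^3$ we put $|a|=a_1+a_2+a_3$ and $x^a=x_1^{a_1}x_2^{a_2}x_3^{a_3}$, and we take $\floor{a/q}$ coordinatewise. The coefficient of $x^a$ in a polynomial $P$ is written $[x^a]P$. On $A$ we have the Frobenius map $F\colon x_j\mapsto x_j^p$ and the duality $\vee\colon x_j\mapsto x_j^{-1}$.

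\subsection{Schur functions}
For integers $l,t$, let $s_{l,t}\in\ZZ[x_1,x_2,x_3]$ be the Schur function of $(l,t,0)$, taken to be zero unless $l\ge t\ge0$. In $A$ we have the usual duality $s_{l,t}^\vee=s_{l,l-t}$.

\begin{lem}\label{lem:schur}
If $u\in\ZZ^3$ and $|u|=l+t$, then
\[
  [x^u]\,s_{l,t}=\Big(t+1-\sum_{j=1}^3(t-u_j)_+\Big)_+ .
\]
This is nonzero if and only if $t,u_1,u_2,u_3$ all lie in $[0,l]$.
\end{lem}

\begin{proof}
The coefficient counts Gelfand--Tsetlin patterns, that is, pairs of integers $(y',y)$ with
\[
  l\ge y'\ge t\ge y\ge0,\qquad y'\ge u_1\ge y,\qquad y+y'=u_1+u_2.
\]
Eliminating $y'$ leaves
\[
  (t-u_3)_+\le y\le\min(t,\,u_1,\,u_2,\,u_1+u_2-t)=t-(t-u_1)_+-(t-u_2)_+,
\]
which gives the formula. For the last claim, $t-\sum_j(t-u_j)_+$ is the minimum of $t-\sum_{j\in J}(t-u_j)$ over subsets $J\subseteq\{1,2,3\}$. These eight numbers are $t$, $u_j$, $l-u_j$ and $l-t$.
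\end{proof}

\subsection{An interpretation of $K(d,e)$}
Let $V=\Bbbk^3$ and $S=\Bbbk[z_1,z_2,z_3]$. The long exact sequence of the hypersurface $X$ identifies $K(d,e)$ with the kernel\footnote{This kernel is the definition used for the computations in \cite{OD}; see \S2.3 there. It lies in cohomological degree $n-2=1$, although the introduction of \cite{OD} prints $n-1$.} of
\begin{equation}\label{eq:mu}
  D^dV\otimes S^{e-1}V\longrightarrow D^{d-1}V\otimes S^eV,\qquad
  z^{(v)}\otimes z^w\longmapsto\sum_{j:\,v_j>0}z^{(v-\epsilon_j)}\otimes z_jz^w .
\end{equation}
Here the $z^{(v)}$ are the divided power monomials and the $\epsilon_j$ are the unit vectors.

Fix distinct $\xi_1,\xi_2,\xi_3\in\Bbbk$. By a \emph{relation} we mean a triple $f=(f_1,f_2,f_3)\in\Bbbk[T]^3$ with $f_1+f_2+f_3=0$. Its \emph{degree} is $\max_j\deg f_j$. For $a\in\NN^3$ and $e>|a|$, define the vector space
\[
  Z(a,e)=\big\{\text{relations $f$ of degree at most $e$}\ :\ (T-\xi_j)^{e-a_j}\mid f_j\text{ for }j=1,2,3\big\}.
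\]

\begin{lem}\label{lem:weights}
For $d\ge e>0$,
\[
  \kappa(d,e)^\vee=\sum_{\substack{a\in\NN^3\\ |a|=2e-d-2}}\dim Z(a,e)\cdot x^a .
\]
\end{lem}

\begin{proof}
Fix a weight $u\in\NN^3$ with $|u|=d+e-1$, and put $a_j=e-1-u_j$. Then $|a|=2e-d-2<e$, and $(x^u)^\vee=x^a$ modulo $x_1x_2x_3-1$. Every $a$ in the sum arises from exactly one $u$. Let $I=(z_1^{e-a_1},z_2^{e-a_2},z_3^{e-a_3})$. Under $z^{(u-w)}\otimes z^w\leftrightarrow z^w$, the weight $u$ part of \eqref{eq:mu} becomes multiplication by $\ell=z_1+z_2+z_3$,
\[
  \ell\colon (S/I)_{e-1}\longrightarrow(S/I)_e .
\]

Suppose that some $a_j<0$. Then the $j$th generator of $I$ has degree greater than $e$ and may be omitted. Since $\ell$ is monic in $z_j$, it is a nonzerodivisor modulo the other two generators, so the kernel is zero.

Now suppose that $a\in\NN^3$. The product of two distinct generators of $I$ has degree at least $2e-|a|>e$, so $I$ agrees with $\bigoplus_j z_j^{e-a_j}S$ in degrees at most $e$. Put $R=S/\ell S$. The snake lemma, applied to multiplication by $\ell$ on $0\to I\to S\to S/I\to0$, identifies our kernel with that of the sum map
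\[
  I_e/\ell I_{e-1}=\bigoplus_j z_j^{e-a_j}R_{a_j}\longrightarrow R_e .
\]
The substitution $z_j\mapsto(\xi_{j+1}-\xi_{j+2})(T-\xi_j)$, with indices modulo $3$, kills $\ell$ and identifies each $R_k$ with the polynomials of degree at most $k$. It turns this kernel into $Z(a,e)$.
\end{proof}

\subsection{Earlier work}\label{sec:known}
The following results are not used in our proofs, but several of our steps come from them.
\begin{itemize}
  \item Recursive descriptions of $\kappa(d,e)$ were given by Donkin \cite{Donkin}, Liu \cite{Liu} and Gao--Raicu \cite{GR}. Kyomuhangi--Marangone--Raicu--Reed \cite{KMRR} have since obtained recursions and generating functions in every dimension, by way of the Green--Han--Monsky ring and Verlinde algebras.
  \item The two reductions in Lemma \ref{lem:weights} are known. The passage to a monomial complete intersection is in \cite{OD,KMRR}, and the passage from there to syzygies on a line is used by Brenner--Kaid \cite{BK}.
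  \item Han \cite{Han} determined the degrees of the syzygies of powers of three binary linear forms. Monsky \cite{Monsky} reproved her theorem with the Mason--Stothers inequality. Proposition \ref{prop:dim} is a variant of Han's theorem, and the use of that inequality follows Monsky.
  \item Osserman \cite[Theorem 2.4]{Oss} decided when there is a tame self-map of $\PP^1$ with three given ramification indices. His proof writes a linear series as a separable map composed with a power of Frobenius, plus base points. This is our factorization $hg^q$, and Proposition \ref{prop:carry} answers the same existence question in terms of carries.
\end{itemize}
What we add is the observation that this one factorization yields O'Dorney's whole formula, through Lemma \ref{lem:schur} and the short argument for Proposition \ref{prop:carry}.

\section{Even carries and extremal relations}

\begin{defn}[\cite{OD}]
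For $a\in\NN^3$, put
\[
  c_q(a)=\floor{\frac{|a|+1}{q}}-\big|\floor{a/q}\big| .
\]
For $q>1$, this is the carry into the $q$'s place when $a_1+a_2+a_3+1$ is computed in base $p$. Call $a$ \emph{even-carry} if $c_q(a)$ is even for all $q>1$. For $m\ge1$, the \emph{even-carry polynomial} $\C_p(m)$ is the sum of $x^a$ over all even-carry $a$ with $|a|+1=m$.
\end{defn}

Note that $c_1(a)=1$, and that $c_q(a)=0$ for large $q$. Also
\[
  c_q(a)=\Big\lfloor\frac{1+\sum_j(a_j\bmod q)}{q}\Big\rfloor\in\{0,1,2\}.
\]
So $a$ is even-carry exactly when $q=1$ is the only solution of $c_q(a)=1$.

\begin{defn}
A relation $g$ is \emph{separable} if $\gcd(g_1,g_2,g_3)=1$ and the $g_j$ are not all $p$th powers. Such a $g$ has degree $m\ge1$, and no $g_j$ is zero, since otherwise all three would be constant. Its \emph{type} is the vector $b\in\NN^3$ given by $\ord_{\xi_j}g_j=m-b_j$. Call $b\in\NN^3$ \emph{extremal} if it is the type of a separable relation of degree $|b|+1$.
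\end{defn}

For any two relations $f$ and $\tilde f$, the three minors coincide:
\begin{equation}\label{eq:minor}
  \Delta(f,\tilde f)=f_1\tilde f_2-f_2\tilde f_1=f_2\tilde f_3-f_3\tilde f_2=f_3\tilde f_1-f_1\tilde f_3 .
\end{equation}
If $\Delta(f,\tilde f)=0$ and the entries of $f$ have gcd $1$, then $\tilde f$ is a polynomial multiple of $f$. The name ``extremal'' refers to the following case of the Mason--Stothers inequality \cite{Mason,Stothers}, which we give with its standard proof.

\begin{lem}\label{lem:mason}
A separable relation $g$ of degree $m$ and type $b$ has $|b|\ge m-1$.
\end{lem}

\begin{proof}
The derivative $g'$ is a nonzero relation of degree less than $m$, so it is not a polynomial multiple of $g$. Hence $W=\Delta(g,g')\ne0$. The terms in $T^{2m-1}$ cancel, so $\deg W\le2m-2$. By \eqref{eq:minor}, $\ord_{\xi_j}W\ge m-b_j-1$ for each $j$. Therefore $3m-|b|-3\le2m-2$.
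\end{proof}

\begin{prop}\label{prop:dim}
Let $a\in\NN^3$ and $r=e-|a|\ge1$. Then
\begin{equation}\label{eq:dim}
  \dim Z(a,e)=\sum_{q\ge1}\ \sum_{b\text{ extremal}}[x^{a-qb}]\,s_{q-r,\;e-q(|b|+1)},
\end{equation}
and at most one term of the sum is nonzero.
\end{prop}

\begin{proof}
Write $Z=Z(a,e)$. We first count the multiples of a given relation that lie in $Z$. Let $g$ be separable of degree $m$ and type $b$, and let $g^q$ be the relation $(g_1^q,g_2^q,g_3^q)$. Put $t=e-qm$ and $u=a-qb$, so that
\begin{equation}\label{eq:size}
  |u|-t=q(m-|b|)-r .
\end{equation}
For $h\in\Bbbk[T]$, we have $hg^q\in Z$ if and only if $\deg h\le t$ and $\ord_{\xi_j}h\ge t-u_j$ for each $j$. Thus
\begin{equation}\label{eq:count}
  \dim\big(Z\cap\Bbbk[T]\,g^q\big)=\Big(t+1-\sum_j(t-u_j)_+\Big)_+ .
\end{equation}
If $m=|b|+1$, then $|u|=(q-r)+t$, and by Lemma \ref{lem:schur} this dimension is the $(q,b)$ term of \eqref{eq:dim}. In particular, all terms vanish if $Z=0$.

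Suppose that $Z\ne0$. For $f,\tilde f\in Z$, the polynomial $\Delta(f,\tilde f)$ has degree at most $2e$. By \eqref{eq:minor} it is divisible by $\prod_j(T-\xi_j)^{e-a_j}$, which has degree $2e+r$, so it is zero. Hence $Z\subseteq\Bbbk[T]\,G$ for a relation $G$ with gcd $1$, unique up to a scalar. This $G$ is not constant. Otherwise it has two nonzero entries $G_i,G_j$, and a nonzero $hG\in Z$ would satisfy $e\ge\deg h\ge2e-a_i-a_j>e$. So we may write $G=g^q$ with $q$ maximal, and then $g$ is separable.

Define $m,b,t,u$ from this $g$ and $q$ as above. The dimension \eqref{eq:count} equals $\dim Z>0$, so $t\ge\sum_j(t-u_j)_+$. This gives $t\ge0$ and $t\ge3t-|u|$, whence $|u|\ge 2t\ge t$. Now \eqref{eq:size} shows that $|b|<m$, and Lemma \ref{lem:mason} forces $|b|=m-1$. So $b$ is extremal, and the $(q,b)$ term equals $\dim Z$.

Finally, suppose that the $(\tilde q,\tilde b)$ term is nonzero, and let $\tilde g$ be a separable relation of type $\tilde b$ and degree $|\tilde b|+1$. By \eqref{eq:count}, $Z$ contains a nonzero multiple of $\tilde g^{\tilde q}$, so $\tilde g^{\tilde q}$ is a scalar multiple of $g^q$. Since $g$ and $\tilde g$ are both separable, $\tilde q=q$, and then $\tilde b=b$.
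\end{proof}

The case $r=1$ of this proposition determines the extremal vectors.

\begin{prop}\label{prop:carry}
A vector $a\in\NN^3$ is extremal if and only if it is even-carry.
\end{prop}

\begin{proof}
Take $e=|a|+1$. The space $Z(a,e)$ is the kernel of a linear map from a space of dimension $\sum_j(a_j+1)=e+2$ to one of dimension $e+1$. So it is nonzero, and exactly one term of \eqref{eq:dim} is nonzero. By Lemma \ref{lem:schur}, the $(q,b)$ term is nonzero precisely when the four numbers $a_j-qb_j$ and $e-q(|b|+1)$ lie in $[0,q-1]$. This says that $b=\floor{a/q}$ and $|b|+1=\floor{e/q}$, or equivalently that $b=\floor{a/q}$ and $c_q(a)=1$. Thus, for every $a\in\NN^3$,
\begin{equation}\label{eq:unique}
  \text{there is exactly one $q\ge1$ such that $c_q(a)=1$ and $\floor{a/q}$ is extremal.}
\end{equation}

If $a$ is even-carry, the only candidate is $q=1$, so $a$ is extremal.

If $a$ is not even-carry, let $q>1$ be the largest power of $p$ with $c_q(a)=1$, and put $b=\floor{a/q}$. Since $|b|+1=\floor{e/q}$, we have $c_{q'}(b)=c_{qq'}(a)$ for every power $q'$ of $p$. So $b$ is even-carry, and hence extremal by the previous paragraph. The unique power in \eqref{eq:unique} is therefore $q$ and not $1$. As $c_1(a)=1$, it follows that $a$ is not extremal.
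\end{proof}

The formula now follows by summing over weights.

\begin{thm}[O'Dorney {\cite[Theorem 3.7]{OD}}]\label{thm:main}
For every prime $p$ and all integers $d\ge e>0$,
\[
  \kappa(d,e)=\sum_{i=1}^{\floor{\log_pe}}F^i\,\C_p\Big(\Big\lfloor\frac{e}{p^i}\Big\rfloor\Big)^{\!\vee}\cdot s_{p^i+e-d-2,\ p^i+p^i\floor{e/p^i}-d-2}.
\]
\end{thm}

\begin{proof}
Put $r=d-e+2\ge2$, so that the sum in Lemma \ref{lem:weights} runs over $|a|=e-r$. Each polynomial $x^{qb}s_{q-r,\,e-q(|b|+1)}$ is homogeneous of degree $e-r$. Substitute \eqref{eq:dim} into Lemma \ref{lem:weights}, and collect the extremal $b$ with $|b|+1=m$ using Proposition \ref{prop:carry}. This gives
\[
  \kappa(d,e)^\vee=\sum_{i\ge0}\ \sum_{m\ge1}F^i\C_p(m)\cdot s_{p^i-r,\;e-p^im}.
\]
The Schur function vanishes unless $0\le e-p^im\le p^i-r$. These inequalities force $m=\floor{e/p^i}$ and $p\le p^i\le e$. Now apply $\vee$ and the identity $s_{l,t}^\vee=s_{l,l-t}$.
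\end{proof}

\begin{rem}
By the last clause of Proposition \ref{prop:dim}, no weight occurs in two different summands of the formula. Indeed, each nonzero weight multiplicity of $K(d,e)$ is a single coefficient of a single Schur function.
\end{rem}

\subsection{Compatibility with three-point covers}
Let $g$ be a separable relation of degree $m$ and type $b$, with $|b|=m-1$. Then $-g_1/g_2$ is a separable map $\PP^1\to\PP^1$ of degree $m$. It sends $\xi_1,\xi_2,\xi_3$ to $0,\infty,1$ with ramification indices $m-b_j$. Since $\sum_j(m-b_j-1)=2m-2$, it is tame and has no other ramification. So the monomials of $\C_p(m)$ list the ramification types of the degree $m$ covers studied in \cite[Theorem 2.4]{Oss}.

For instance, let $p=3$ and work in $R$. The vector $(2,2,1)$ is even-carry, its only nonzero carry being $c_3=2$. It is the type of the separable relation
\[
  z_1^4(z_1^2+z_1z_2-z_2^2)+z_2^4(z_1^2-z_1z_2-z_2^2)+z_3^5(z_1-z_2)=0,
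\]
which gives a cover of degree $6$ with indices $4,4,5$. On the other hand, $a=(1,1,0)$ has $c_3(a)=1$. Accordingly $Z(a,3)$ is spanned by the inseparable relation $z_1^3+z_2^3+z_3^3=0$.

\end{document}
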